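# Rigidity and classification of stress-free nematic elastomers in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stress-free states of a three-dimensional nematic liquid crystal elastomer whose director has finite Oseen–Frank energy. The spontaneous strain is arbitrary, and the body need not be thin. We prove that such a director has no twist and satisfies a sharp, universal interior Lipschitz bound. It is normal to a foliation by developable surfaces, and the deformation gradient is constant along their rulings. Consequently, a director pattern that actuates without stress for one nonzero spontaneous strain does so for all, and the nonlinear compatibility condition is equivalent to the linear one of Saint-Venant. Smooth nondegenerate patterns are parametrized by a solution of the sine-Gordon equation and a solution of its linearization. These states form the domain of the $\Gamma$-limit of nonlinear nematic elasticity for vanishing Frank length.

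**MSC-2020:** 74B20; 76A15; 53A05; 35B65; 49J45.

## 1 Introduction

A nematic liquid crystal elastomer (LCE) stretches along its director when it orders. In the model of Bladon, Terentjev and Warner [4], a deformation $y$ with director $n$ is free of stress if
$$
\nabla y\in L(n)^{1/2}\,\mathrm{SO}(3),\qquad L(n):=r^{-1/3}\big(I+(r-1)\,n\otimes n\big).\tag{1.1}
$$
The parameter $r>0$ depends on temperature. For $r=1$, Liouville's theorem says that (1.1) has only rigid solutions. The quantitative form of this theorem, due to Friesecke, James and Müller [10], is the basis of rigorous plate theory.

Bartels, Griehl, Neukamm, Padilla-Garza and Palus [3] derived a bending theory for LCE plates in which the director is an unknown, controlled only by the Oseen–Frank energy. They take $r-1$ of the order of the thickness, so that the wells in (1.1) collapse to $\mathrm{SO}(3)$ and [10] applies. In real materials $r-1$ is of order one, and the Frank length is usually much smaller than the sample. This raises the question of what replaces Liouville's theorem for fixed $r\neq1$. The same question arises in shape programming: which director patterns allow a solid body to change shape without residual stress?

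Without control of the director, (1.1) is very flexible, and its microstructures produce soft elasticity [8]. We answer the question under the assumption that the energy provides, namely $n\in H^1$.

To describe the results, let $m$ be the director in the reference configuration, and let $\delta(x)$ be the distance from $x$ to the boundary. Theorem 2.3, our main result, shows that every solution of (1.1) with $n\in H^1_{\rm loc}$ satisfies
$$
m\cdot\operatorname{curl}m=0,\qquad |\operatorname{div}m|\le\frac1\delta,\qquad|\operatorname{curl}m|\le\frac1\delta ,
$$
and that the body is a stack of developable layers normal to $m$. Theorem 2.5 shows that the admissible patterns do not depend on $r$, and Theorem 2.6 gives their normal form. Theorem 2.8 identifies the Frank energy on these states as a $\Gamma$-limit.

The main difficulty is to exclude twist. The compatibility equations do not contain the condition $m\cdot\operatorname{curl}m=0$. They only equate the squared twist with another quadratic expression in $\nabla m$, through a factor that depends on $r$. They therefore appear to allow twisted patterns that are stress-free at one special temperature. We show that a twisted $H^1$ solution would be smooth, because the logarithm of the twist solves an elliptic equation. Further differentiation then produces a vanishing sum of nonnegative terms, which leads to a contradiction.

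We now turn to earlier work. In the plane, (1.1) describes maps with constant principal stretches. Gevirtz studied these through Hencky–Prandtl nets, including curvature bounds and isolated singularities [11, 12]; see also Yin [19]. Castro and Aharoni treated the planar problem for LCE [6]. In three dimensions the system is overdetermined. Rotem and Aharoni [18] recently expressed it in terms of the distortion modes of a smooth director and found a rich family of solutions. We claim no novelty for the smooth equations or for the existence of such a family, and our normal form may overlap with their description. A related link between the sine-Gordon equation and orthogonal nets on the sphere appears in [13]. To our knowledge, the nonexistence of twisted solutions and the rigidity theory in $H^1$ are new. The latter is a counterpart of Pakzad's theorem on $H^2$ isometric immersions [16].

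The proofs use moving frames, which are standard for director fields (see [7]), and the renormalization technique of DiPerna and Lions [9]. The final identity is in the spirit of Calabi's third-order computation for the Monge–Ampère equation [5].

**Structure of the paper.** Section 2 states the results. Section 3 gives examples, which also show that the results are sharp. Section 4 contains all proofs.

**Notation.**

- $\Omega\subseteq\mathbb R^3$ is open and connected, and $\delta:=\operatorname{dist}(\cdot,\partial\Omega)\in(0,\infty]$.
- $\lambda:=\sqrt r$, and $[t]^+:=\max\{t,0\}$.
- $\mathbf b:=(m\cdot\nabla)m$ is the bend vector of $m$.
- $\operatorname{Curl}$ acts on the rows of a matrix field.

## 2 Setup and statement of the main results

### 2.1 Stress-free states

**Definition 2.1.** Let $r>0$.

(a) A pair $(y,n)\in W^{1,\infty}_{\rm loc}(\Omega;\mathbb R^3)\times H^1_{\rm loc}(\Omega;\mathbb S^2)$ is a *stress-free state* if $R:=L(n)^{-1/2}\nabla y\in \mathrm{SO}(3)$ a.e. Its *reference director* is $m:=R^\top n$.

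(b) A field $m\in H^1_{\rm loc}(\Omega;\mathbb S^2)$ is *$r$-compatible* if near every point there is a Lipschitz map $y$ with $\nabla y\in\mathrm{SO}(3)L(m)^{1/2}$ a.e.

Part (a) describes a free director and part (b) a programmed one. The two notions agree locally.

**Lemma 2.2.** *Let $y$ be locally Lipschitz with $\nabla y=RL(m)^{1/2}$, where $R$ and $m$ are measurable with values in $\mathrm{SO}(3)$ and $\mathbb S^2$. Set $n:=Rm$. If one of $m,n$ belongs to $H^1_{\rm loc}$, then so do $m$, $n$ and $R$.*

(The proof is in Section 4.1.)

### 2.2 Rigidity

**Theorem 2.3 (Rigidity).** *Let $r\ne1$, and let $(y,n)$ be a stress-free state with reference director $m$.*

(a) *(No twist.) $m\cdot\operatorname{curl}m=0$ a.e.*

(b) *(Regularity.) The fields $m$, $n$ and $\nabla y$ are locally Lipschitz. Almost everywhere,*
$$
|\nabla m|^2=(\operatorname{div}m)^2+|\operatorname{curl}m|^2,\qquad|\operatorname{div}m|\le\frac1\delta,\qquad|\operatorname{curl}m|\le\frac1\delta .
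$$

(c) *(Developability.) The domain $\Omega$ is foliated by $C^{1,1}$ surfaces normal to $m$, called layers. Every point either has a planar neighborhood in its layer, or lies on a straight segment in its layer that extends in both directions to $\partial\Omega$ or to infinity. On this neighborhood or segment, $m$, $n$ and $\nabla y$ are constant.*

**Corollary 2.4.** *In the situation of Theorem 2.3, $y$ is affine in each of the following cases:*

(a) *$\Omega=\mathbb R^3$;*

(b) *$\Omega$ is bounded, $y\in C(\overline\Omega;\mathbb R^3)$, and $y$ agrees with an affine map on $\partial\Omega$.*

(The proofs are in Sections 4.2–4.5.)

In particular, stress-free states have no point defects, although such defects have finite Frank energy.

### 2.3 Classification of compatible director fields

**Theorem 2.5 (Compatibility).** *For $m\in H^1_{\rm loc}(\Omega;\mathbb S^2)$ the following are equivalent.*

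(i) *$m$ is $r$-compatible for some $r\neq1$.*

(ii) *$m$ is $r$-compatible for every $r>0$.*

(iii) *Locally, $m\otimes m=\operatorname{sym}\nabla\xi$ for some $\xi\in H^1$.*

(iv) *The following equations hold, the last one in the sense of Section 4.1:*
$$
m\cdot\operatorname{curl}m=0,\qquad(\operatorname{div}m)^2=\operatorname{tr}\big((\nabla m)^2\big),\qquad(I-m\otimes m)\operatorname{Curl}(\mathbf b\otimes m)=0 .
$$

We call such fields *compatible*. To parametrize them, consider smooth functions $\psi,f$ of $(u,v)$ on a rectangle with
$$
\psi_{uv}=-\sin\psi,\qquad f_{uv}=-f\cos\psi.\tag{2.1}
$$
The first equation is the integrability condition for a positively oriented orthonormal frame $(\nu,\tau,m)$ with
$$
\begin{aligned}
\nu_u&=-\psi_u\tau-m,&\tau_u&=\psi_u\nu,&m_u&=\nu,\\
\nu_v&=-\cos\psi\;m,&\tau_v&=-\sin\psi\;m,&m_v&=\cos\psi\;\nu+\sin\psi\;\tau .
\end{aligned}\tag{2.2}
$$
Define
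$$
X(u,v,t):=f\,m+f_u\,\nu+t\,\tau,\qquad A:=f_{uu}+f+t\psi_u,\qquad B:=f_v-f_u\cos\psi-t\sin\psi .
$$

**Theorem 2.6 (Normal form).**

(a) *Where $AB\neq0$, the map $X$ is a local diffeomorphism. The field $m\circ X^{-1}$ is compatible, with $\operatorname{div}m=1/A$ and $|\operatorname{curl}m|=1/|B|$.*

(b) *Every smooth compatible field has this form near each point at which $\operatorname{div}m\neq0$ and $\operatorname{curl}m\ne0$.*

(c) *Locally, the smooth compatible fields with $\operatorname{curl}m\equiv0$ are the normal fields of parallel developable surfaces. Those with $\operatorname{div}m\equiv0$ are the normal fields of foliations by planes.*

(Theorems 2.5 and 2.6 are proved in Section 4.6.)

Parts (b) and (c) describe every smooth compatible field on an open dense subset of $\Omega$.

### 2.4 The effective model and $\Gamma$-convergence

Let $\Omega$ be a bounded Lipschitz domain. On $H^1(\Omega;\mathbb R^3)\times H^1(\Omega;\mathbb S^2)$ we consider, as in [2, 3],
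$$
\mathcal E_\varepsilon(y,n):=\frac1{\varepsilon^2}\int_\Omega W\big(L(n)^{-1/2}\nabla y\big)\,dx+\int_\Omega|\nabla n(\nabla y)^{-1}|^2\det\nabla y\,dx .
$$
Here $\varepsilon$ is the ratio of the Frank length to the size of the body. We set $\mathcal E_\varepsilon=\infty$ unless $\det\nabla y>0$ a.e.

**Assumption 2.7.** The Borel function $W\ge0$ vanishes on $\mathrm{SO}(3)$. There are $C>0$ and $q>4$ such that, for $\det F>0$,
$$
W(F)\ge\tfrac1C\operatorname{dist}^2(F,\mathrm{SO}(3)),\qquad W(F)\ge\tfrac1C\max\{|F|^q,(\det F)^{-q/2}\}-C .
$$

For stress-free states with $n\in H^1(\Omega;\mathbb S^2)$ define
$$
\mathcal E(y,n):=\int_\Omega r^{-2/3}(\operatorname{div}m)^2+r^{1/3}|\operatorname{curl}m|^2\,dx,
$$
and set $\mathcal E:=\infty$ otherwise.

**Theorem 2.8 ($\Gamma$-convergence).** *Let $r\neq1$, let Assumption 2.7 hold, and let $\varepsilon\to0$.*

(a) *(Compactness.) If $\mathcal E_\varepsilon(y_\varepsilon,n_\varepsilon)$ and $\int_\Omega y_\varepsilon$ are bounded, then a subsequence converges strongly in $H^1\times L^2$ to a stress-free state.*

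(b) *(Limit.) $\mathcal E_\varepsilon$ $\Gamma$-converges to $\mathcal E$ in $L^2\times L^2$.*

(c) *(Boundary conditions.) If $F\notin\bigcup_{n\in\mathbb S^2}L(n)^{1/2}\mathrm{SO}(3)$, then*
$$\inf\{\mathcal E_\varepsilon(y,n):y=Fx\text{ on }\partial\Omega\}\to\infty .$$

(The proof is in Section 4.7.)

Parts (a) and (b) use standard arguments; Theorem 2.3 supplies the description of the limit. Part (c) shows that the soft deformations of [8] which require microstructure cannot be reached at this energy scale.

## 3 Examples and model exploration

**Example 3.1 (Planar and conical patterns).** For $\psi\equiv0$, the vector $\tau$ is constant and (2.1) reduces to the telegraph equation $f_{uv}=-f$. This gives the planar patterns of [6, 11].

For a pattern that is not planar, take $f\equiv0$ and $\psi=4\arctan e^{u-v}$ in the region $u>v$, $t>0$. Then $X=t\,\tau(u,v)$, and the layers $\{v=\text{const}\}$ are cones with a common apex.

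**Example 3.2 (The constants are sharp).** Use cylindrical coordinates $(\varrho,\vartheta,x_3)$ on $\Omega=\{x_1>0\}$. The fields $e_\varrho$ and $e_\vartheta$ are compatible by Theorem 2.6(c). They satisfy $\operatorname{div}e_\varrho=|\operatorname{curl}e_\vartheta|=1/\varrho$, and $\varrho=\delta$ on $\{x_2=0\}$.

**Example 3.3 (The exponent 2 is sharp for line fields).** Condition (1.1) depends only on $n\otimes n$. Line fields of class $H^1$ are locally orientable [1], so our local results apply to them. They fail in $W^{1,p}$ for $p<2$, because of a planar singularity of the kind studied in [12].

Let $a:=\pi\lambda/(1+\lambda)$. Let $g_1,g_2$ be continuous and piecewise affine on $[0,2\pi]$, with $g_1(0)=g_2(0)=0$ and slopes

- $(1,\lambda^{-1}-1)$ on $(0,a)$,
- $(1,\lambda-1)$ on $(a+\frac\pi2,\frac{3\pi}2)$,
- $(0,0)$ elsewhere.

Put $m=(\cos g_1(\vartheta),\sin g_1(\vartheta),0)$, and let $R$ be the rotation about the $x_3$-axis by the angle $g_2(\vartheta)$. Since $g_1(2\pi)=\pi$ and $g_2(2\pi)=0$, the matrix $F(\vartheta):=RL(m)^{1/2}$ is periodic.

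We have $m=e_\varrho$ on the first interval and $m=-e_\vartheta$ on the second, which gives $(\partial_\vartheta F)e_\varrho=0$. Hence $y(x):=F(\vartheta)x$ has gradient $F$. It is a non-affine solution of (1.1) on $\mathbb R^3$, and $n\otimes n\in W^{1,p}_{\rm loc}$ for all $p<2$.

**Conclusion.** A stress-free LCE with finite Frank energy is locally much more constrained than a thin sheet. Its nondegenerate smooth patterns are determined by Goursat data for (2.1), which are functions of one variable. We do not prove a quantitative version of Theorem 2.3, and we do not treat the higher energy scale $\mathcal E_\varepsilon\sim1/\varepsilon$ of twin walls.

## 4 Proofs

Sections 4.1 and 4.2 derive the compatibility system in $H^1$. Section 4.3 proves pointwise bounds, and Section 4.4 excludes twist. The theorems are deduced in Sections 4.5–4.7.

### 4.1 Calculus with $H^1$ coefficients: proof of Lemma 2.2

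Let $\mathcal A:=H^1_{\rm loc}\cap L^\infty_{\rm loc}$. A distribution $T=f+\operatorname{div}G$, with $f\in L^1_{\rm loc}$ and $G\in L^2_{\rm loc}$, can be multiplied by $g\in\mathcal A$:
$$
gT:=gf-G\cdot\nabla g+\operatorname{div}(gG).
$$
This is the limit of $g_jT$ for mollifications $g_j$ of $g$, so it does not depend on the representation of $T$. The product is associative, and $\partial_i(gU)=g\,\partial_iU+U\partial_ig$ for $U\in L^2_{\rm loc}$.

In particular, $YU:=Y\cdot\nabla U$ is defined for $Y\in\mathcal A^3$ and $U\in L^2_{\rm loc}$. The usual rules of calculus remain valid as long as $L^2$ functions are differentiated only once and the result is multiplied only by elements of $\mathcal A$.

**Lemma 4.1 (Chain rule).** *Let $Y\in\mathcal A^3$ and $U\in L^2_{\rm loc}(\Omega;\mathbb R^k)$ with $YU\in L^1_{\rm loc}$. Let $\Phi\in C^1(\mathbb R^k)$ have at most linear growth, and assume $\nabla\Phi(U)\cdot YU\in L^1_{\rm loc}$. Then*
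$$Y\Phi(U)=\nabla\Phi(U)\cdot YU .$$
*Moreover, $Y|U|=|U|^{-1}U\cdot YU$, where the right-hand side is $0$ on $\{U=0\}$.*

*Proof.* By the commutator lemma [9, Lemma II.1], applied with $Y\in H^1_{\rm loc}$ and $U\in L^2_{\rm loc}$, the mollifications of $U$ satisfy $YU_j\to YU$ in $L^1_{\rm loc}$. This proves the claim for compactly supported $\Phi$.

In general, multiply $\Phi$ by a cutoff at scale $j$. The additional term is bounded by $C|YU|\mathbf 1_{\{|U|\geq j\}}$ and tends to zero in $L^1_{\rm loc}$. For the last statement use $\Phi=(|U|^2+1/j)^{1/2}$. ∎

Functions $\Phi$ that depend on $x$ are covered by including $x$ among the components of $U$.

*Proof of Lemma 2.2.* Suppose $n\in H^1_{\rm loc}$. Then $M:=L(n)^{-1/2}$ has entries in $\mathcal A$, and
$$R=M\nabla y=\operatorname{cof}M\operatorname{cof}\nabla y .$$
Thus the rows of $R$ have curl in $L^2_{\rm loc}$ and, by Piola's identity, divergence in $L^2_{\rm loc}$. Hence $R\in H^1_{\rm loc}$.

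Suppose $m\in H^1_{\rm loc}$. Since $\operatorname{cof}\nabla y=\nabla y\,L(m)^{-1}$, each component of $y$ solves $\operatorname{div}(L(m)^{-1}\nabla y_i)=0$. The coefficients are uniformly elliptic and lie in $\mathcal A$, and $\nabla y$ is bounded. Difference quotients give $y\in H^2_{\rm loc}$, so again $R\in H^1_{\rm loc}$. ∎

### 4.2 The compatibility system

**Frames.** Let $m\in H^1_{\rm loc}(\Omega;\mathbb S^2)$. Cover $\mathbb S^2$ by two open caps. On the closure of such a cap $V$, choose a smooth unit tangent field and extend it smoothly to $\mathbb R^3$. Let $e_1$ be its composition with $m$, and set $e_2:=m\times e_1$ and $e:=e_1+ie_2$. These fields have entries in $\mathcal A$.

An identity involving the frame is understood to hold after multiplication by $\chi(m)$, for every $\chi\in C_c^\infty(V)$. Such identities may be differentiated: if $U\in L^2_{\rm loc}$ vanishes on $\{m\in V\}$, then $\chi(m)\nabla U=0$ by the Leibniz rule. Conclusions that do not involve the frame hold on all of $\Omega$, by a partition of unity on $\mathbb S^2$.

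Introduce the one-forms
$$
\eta:=e\cdot dx,\qquad\theta:=m\cdot dx,\qquad\pi:=e\cdot dm,\qquad\alpha:=e_2\cdot de_1 .
$$
From $de=-i\alpha\,e-\pi\,m$ and $dm=\operatorname{Re}(\pi\bar e)$ we obtain
$$
d\eta=-i\alpha\wedge\eta-\pi\wedge\theta,\qquad d\theta=\operatorname{Re}(\pi\wedge\bar\eta),\tag{4.1}
$$
$$
d\pi+i\alpha\wedge\pi=0,\qquad d\alpha+\tfrac i2\pi\wedge\bar\pi=0.\tag{4.2}
$$
Decompose
$$
\pi=P+Q,\qquad P=s\,\eta+\sigma\,\bar\eta,\qquad Q=i\omega\,\eta+b\,\theta,
$$
with real $s,\omega$ and complex $\sigma,b$ in $L^2_{\rm loc}$. Then $b=e\cdot\mathbf b$, and
$$
\begin{gathered}
\operatorname{div}m=2s,\qquad\operatorname{curl}m=2\omega\,m+m\times\mathbf b,\qquad|\nabla m|^2=2(s^2+\omega^2+|\sigma|^2)+|b|^2,\\
(\operatorname{div}m)^2-\operatorname{tr}\big((\nabla m)^2\big)=2(s^2+\omega^2-|\sigma|^2).
\end{gathered}\tag{4.3}
$$

A quantity has *weight* $k$ if it is multiplied by $c^k$ when $e$ is replaced by $ce$ with $|c|=1$. Thus $s,\omega,\theta$ have weight $0$; $b,\eta,P,Q$ have weight $1$; and $\sigma$ has weight $2$. On quantities of weight $k$ we use $D:=d+ik\,\alpha\wedge$. For a function $F$ we write
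$$
DF=F_+\,\eta+F_-\,\bar\eta+F'\,\theta .
$$
Note that $(\bar F)_\pm=\overline{F_\mp}$. With $\rho:=s+i\omega$, equations (4.1) become
$$
D\eta=\theta\wedge(\rho\,\eta+\sigma\bar\eta),\qquad d\theta=i\omega\,\eta\wedge\bar\eta+\tfrac12\theta\wedge(\bar b\,\eta+b\,\bar\eta).\tag{4.4}
$$
For real $F$, and for $Z$ of weight one,
$$
\operatorname{div}(Fm)=F'+2sF,\qquad\operatorname{div}\operatorname{Re}(Z\bar e)=2\operatorname{Re}Z_+-\operatorname{Re}(Z\bar b).\tag{4.5}
$$

For any $r>0$, including $r=1$, consider the system
$$
DQ+i\omega\,\theta\wedge(P+rQ)=0,\qquad d(\omega\theta)-\tfrac i2\big(r^{-1}P\wedge\bar P-Q\wedge\bar Q\big)=0.\tag{$S_r$}
$$

**Lemma 4.2.**

(a) *If $m$ is $r$-compatible and $r\neq1$, then $m$ solves $(S_r)$.*

(b) *A locally Lipschitz solution of $(S_r)$ is $r$-compatible.*

(c) *Condition (iii) of Theorem 2.5 is equivalent to $(S_1)$.*

*Proof. Step 1 – Proof of (a).* By Lemma 2.2, the frame $(Re,n)$ has entries in $\mathcal A$. Repeat the construction above with this frame, and with $r^{1/6}y$ in place of $x$. The resulting forms are $(\eta,\lambda\theta,\tilde\pi,\tilde\alpha)$, and they satisfy the analogues of (4.1) and (4.2).

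The first structure equations determine the connection forms pointwise. Substitution shows that
$$
\tilde\pi=\lambda^{-1}P+\lambda Q,\qquad\tilde\alpha=\alpha+(r-1)\,\omega\,\theta.\tag{4.6}
$$
By (4.2), and in particular $DP=-DQ$, the forms
$$d\tilde\pi+i\tilde\alpha\wedge\tilde\pi\qquad\text{and}\qquad d\tilde\alpha+\tfrac i2\tilde\pi\wedge\bar{\tilde\pi}$$
equal the two left-hand sides of $(S_r)$, multiplied by $(r-1)/\lambda$ and $r-1$ respectively. This proves (a).

*Step 2 – Proof of (b).* The forms (4.6) define the Levi-Civita connection of the metric $r^{1/3}L(m)$. By Step 1, its curvature vanishes in distributions. By Mardare's theorem [15], a $W^{1,\infty}_{\rm loc}$ metric with this property is locally induced by a $W^{2,\infty}_{\rm loc}$ immersion into $\mathbb R^3$. A dilation, and a reflection if necessary, give $y$.

*Step 3 – Proof of (c).* In (iii), $\xi\in H^2_{\rm loc}$, because $\nabla^2\xi$ is a linear function of $\nabla\operatorname{sym}\nabla\xi$. Thus (iii) says that locally $m\theta+a\times dx$ is closed for some $a\in H^1$.

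This is an invertible linear algebraic system for $da$. Writing $e\cdot da=i\kappa$ and $m\cdot da=\mu$, it reads
$$
(\pi+\kappa)\wedge\theta+i\mu\wedge\eta=0,\qquad\operatorname{Re}(\kappa\wedge\bar\eta)=d\theta .
$$
Its solution is $\kappa=Q-P$, $\mu=2\omega\theta$. Hence (iii) holds if and only if the vector-valued form $\beta$ with $e\cdot\beta=i(Q-P)$ and $m\cdot\beta=2\omega\theta$ is closed. Finally,
$$
e\cdot d\beta=2i\,(DQ+i\omega\,\theta\wedge\pi),\qquad m\cdot d\beta=2\,d(\omega\theta)-i(P\wedge\bar P-Q\wedge\bar Q).\qquad∎
$$

We now expand $(S_r)$ with the help of (4.4), and write $\Lambda:=1+r$. The second equation gives
$$
s^2-|\sigma|^2=3r\omega^2,\qquad\omega_-=\omega b.\tag{4.7}
$$
The first gives
$$
b_+=\tfrac12|b|^2-\Lambda\omega^2+i(\omega'+2s\omega),\qquad b_-=\tfrac12b^2+2i\omega\sigma.\tag{4.8}
$$
From $DP=-DQ=i\omega\,\theta\wedge(P+rQ)$ and (4.7) we get
$$
s'=-2s^2+2r\omega^2,\qquad\sigma'=(-2s+2i\omega)\sigma,\qquad\sigma_+=s_-.\tag{4.9}
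$$
By (4.5), it follows that
$$
\operatorname{div}(sm)=2r\omega^2,\qquad\operatorname{div}\mathbf b=-2\Lambda\omega^2.\tag{4.10}
$$

### 4.3 Pointwise bounds

Equations (4.8) and (4.9) are of Riccati type. We use them through test functions, since the frame is not yet known to have classical integral curves.

**Lemma 4.3.** *Let $m\in H^1_{\rm loc}(\Omega;\mathbb S^2)$ solve $(S_r)$.*

(a) *$|s|\le3/(4\delta)$ a.e. on $\{\sigma\neq0\}$.*

(b) *If $\omega\equiv0$, then $|\sigma|=|s|\le1/(2\delta)$ and $|b|\le1/\delta$ a.e.*

*Proof. Step 1 – The splay.* By (4.7) and (4.9),
$$-2s^2\le s'\le-cs^2,$$
where $c=\frac43$ in general and $c=2$ if $\omega\equiv0$. Lemma 4.1 gives $|\sigma|'=-2s|\sigma|$.

Let $\varphi\in C^1_c(\Omega)$ with $|\nabla\varphi|<c$, and set $h:=[\varphi-1/|s|]^+$. Apply Lemma 4.1 to $(x,s,|\sigma|)$. With (4.5) we get
$$
\operatorname{div}\big(\operatorname{sgn}(s)\,|\sigma|\,h^2m\big)=2|\sigma|\,h\Big(\operatorname{sgn}(s)\,\varphi'+\frac{s'}{s^2}\Big).
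$$
The left-hand side has integral zero, and the last factor is negative on $\{h>0\}$. Hence $|s|\varphi\le1$ a.e. on $\{\sigma\ne0\}$. Since $c\delta$ is the supremum of countably many admissible $\varphi$, the bounds for $s$ follow.

*Step 2 – The bend.* Let $\omega\equiv0$. Then $b_+=\frac12|b|^2$ and $b_-=\frac12b^2$, so the derivatives of $b$ along $e_1$ and $e_2$ are locally integrable. Moreover, $|b|_+=\frac12|b|\bar b$ and $\operatorname{div}\mathbf b=0$.

For $\varphi\in C_c^1(\Omega)$ with $|\nabla\varphi|<1$ and $h:=[\varphi-1/|b|]^+$, Lemma 4.1 and (4.5) yield
$$
\operatorname{div}(h^2\mathbf b)=2h\,\big(\mathbf b\cdot\nabla\varphi+|b|\big).
$$
The right-hand side is positive where $h>0$. We conclude as in Step 1. ∎

### 4.4 Absence of twist

**Proposition 4.4.** *If $m\in H^1_{\rm loc}(\Omega;\mathbb S^2)$ solves $(S_r)$ for some $r>0$, then $\omega=0$ a.e.*

*Proof.* Suppose that $\omega\neq0$ on a subset of positive measure of a ball $O\Subset\Omega$.

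*Step 1 – The function $w:=\log|\omega|$ belongs to $H^1(O)$.* Let $K:=s^2-|\sigma|^2=3r\omega^2$. By (4.9), pointwise a.e.,
$$2ss'-2|\sigma||\sigma|'=-\tfrac83sK .$$
Apply Lemma 4.1 to $(K^2+1/j)^{1/4}$, viewed as a function of $(s,|\sigma|)$. Its derivative along $m$ is
$$-\tfrac43sK^2(K^2+1/j)^{-3/4},$$
which is dominated by $\frac43s^2$. Letting $j\to\infty$ gives $|\omega|'=-\frac43s|\omega|$.

By (4.7) and Lemma 4.1, also $|\omega|_-=|\omega|b$. Thus $|\omega|\in W^{1,1}_{\rm loc}$, and
$$\nabla|\omega|=|\omega|\big(2\mathbf b-\tfrac43sm\big).$$
The functions $\log(|\omega|+1/j)$ therefore have gradients bounded in $L^2(O)$. They are uniformly bounded on a fixed set of positive measure. By Poincaré's inequality they are bounded in $H^1(O)$. Hence $\omega\neq0$ a.e. in $O$, $w\in H^1(O)$, and
$$
\nabla w=2\mathbf b-\tfrac43s\,m.\tag{4.11}
$$

*Step 2 – The function $w$ is bounded above.* Lemma 4.3(a) and $3r\omega^2\le s^2$ give a constant $M$ such that $\sigma=0$ a.e. on $O\cap\{w>M\}$. Set
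$$g:=\min\{[w-M]^+,1\}\in H^1(O)\cap L^\infty(O).$$
We use repeatedly that $\nabla g=0$ a.e. on $\{g=0\}$.

Since $g\sigma=0$, the Leibniz rule gives $g\sigma_+=0$. By (4.9), $(gs)_-=sg_-$, and Lemma 4.1 yields $(g|s|)_-=|s|g_-$. On $\{g>0\}$ we have $|s|=\sqrt{3r}\,|\omega|$, so
$$(g|\omega|)_-=|\omega|g_- .$$
Comparing with $|\omega|_-=|\omega|b$, we find $g\mathbf b=0$. Now (4.10) implies
$$
0=\operatorname{div}(g\mathbf b)=-2\Lambda\,g\,\omega^2 .
$$
Therefore $g=0$, that is, $w\le M$ in $O$.

*Step 3 – The field $m$ is smooth in $O$.* By (4.10) and (4.11),
$$
-\Delta w=\big(4\Lambda+\tfrac83r\big)\exp(2w).
$$
The right-hand side is bounded, so $w$ is smooth by elliptic regularity. By (4.11), (4.7) and (4.3), $m$ is locally Lipschitz, and
$$
\operatorname{div}m=-\tfrac32\,m\cdot\nabla w,\qquad\operatorname{curl}m=2\omega\,m+\tfrac12\,m\times\nabla w.\tag{4.12}
$$
Taking the divergence of the second equation shows that $\omega'\in L^\infty_{\rm loc}$. Together with (4.7), this makes $\omega$ locally Lipschitz. Hence $\omega=\pm\exp(w)$ with a fixed sign. Now (4.12) is a linear elliptic system for $m$ with smooth coefficients, so $m$ is smooth.

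*Step 4 – Higher derivatives.* For $F$ of weight $k$, (4.2) gives $D^2F=\frac k2F\,\pi\wedge\bar\pi$. By (4.4), the components of this identity are
$$
(F_-)_+-(F_+)_-+i\omega F'=\tfrac k2(1+3r)\,\omega^2F,\tag{4.13}
$$
$$
(F_+)'-(F')_++\rho F_++\bar\sigma F_-+\tfrac12\bar bF'=\tfrac k2(b\bar\sigma-\bar b\rho)F,\tag{4.14}
$$
$$
(F_-)'-(F')_-+\sigma F_++\bar\rho F_-+\tfrac12bF'=\tfrac k2(b\bar\rho-\bar b\sigma)F.\tag{4.15}
$$
Put $z:=s_-=\sigma_+$. Since $\omega'=-\frac43s\omega$, equations (4.8) read
$$
b_+=\tfrac12|b|^2-\Lambda\omega^2+\tfrac23is\omega,\qquad b_-=\tfrac12b^2+2i\omega\sigma .
$$
Apply (4.15) to $F=w$, for which $w_-=b$ and $w'=-\frac43s$. This gives
$$
b'=-\tfrac43z-\sigma\bar b-\big(\tfrac13s-i\omega\big)b .
$$
Differentiating these three formulas, we obtain
$$
\begin{aligned}
\operatorname{Re}(b_+)'&=\operatorname{Re}(\bar b\,b')+\tfrac83\Lambda s\omega^2,\\
(b_-)'&=b\,b'-\tfrac{20}3is\omega\sigma-4\omega^2\sigma,\\
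(b')_+&=-\tfrac43z_+-z\bar b-\sigma\overline{b_-}-\big(\tfrac13\bar z-i\omega\bar b\big)b-\big(\tfrac13s-i\omega\big)b_+,\\
(b')_-&=-\tfrac43z_--\sigma_-\bar b-\sigma\overline{b_+}-\big(\tfrac13z-i\omega b\big)b-\big(\tfrac13s-i\omega\big)b_- .
\end{aligned}
$$
Insert them into the real part of (4.14) and into (4.15), both with $F=b$. Also apply (4.13) to $F=\sigma$. The three results are
$$
\begin{aligned}
\operatorname{Re}z_+&=\tfrac12\operatorname{Re}(z\bar b)+\tfrac34\operatorname{Re}(\sigma\bar b^2)-\tfrac12s|b|^2-\Lambda s\omega^2,\\
z_-&=-\tfrac34\sigma_-\bar b+\tfrac54zb+\tfrac14sb^2+\big(\tfrac32\Lambda\omega^2+3is\omega\big)\sigma,\\
(\sigma_-)_+&=z_-+\big(3\Lambda\omega^2+2is\omega\big)\sigma .
\end{aligned}\tag{4.16}
$$

*Step 5 – The contradiction.* Define
$$
\zeta:=z-sb-\tfrac12\sigma\bar b,\qquad\gamma:=\sigma_--\tfrac32\sigma b .
$$
By (4.7) we have $K_-=2Kb$. In the new variables this is
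$$
\bar\sigma\gamma=2s\zeta-\sigma\bar\zeta.\tag{4.17}
$$
Since $|s|>|\sigma|$, we get $|s||\zeta|\le(2|s|-|\sigma|)|\zeta|\le|\sigma||\gamma|$. Therefore
$$
|\zeta|\le|\gamma|.\tag{4.18}
$$

By definition,
$$
\begin{aligned}
\zeta_+&=z_+-\bar zb-sb_+-\tfrac12z\bar b-\tfrac12\sigma\overline{b_-},\\
\zeta_-&=z_--zb-sb_--\tfrac12\sigma_-\bar b-\tfrac12\sigma\overline{b_+},\\
\gamma_+&=(\sigma_-)_+-\tfrac32zb-\tfrac32\sigma b_+ .
\end{aligned}
$$
Using (4.16), we find
$$
\begin{aligned}
\operatorname{Re}\zeta_+&=-\operatorname{Re}(\zeta\bar b)-2s|b|^2,\\
\gamma_++\zeta_-&=-2\gamma\bar b+\big(8\Lambda\omega^2-4|b|^2+\tfrac{16}3is\omega\big)\sigma .
\end{aligned}\tag{4.19}
$$
Now apply $(\cdot)_+$ to (4.17) and take real parts:
$$
\operatorname{Re}(\overline{\sigma_-}\,\gamma)+\operatorname{Re}\big(\bar\sigma(\gamma_++\zeta_-)\big)=\operatorname{Re}(\bar z\zeta)+2s\operatorname{Re}\zeta_+ .
$$
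By (4.19), this is
$$
|\gamma|^2-\tfrac12\operatorname{Re}(\bar\sigma\gamma\bar b)+\big(8\Lambda\omega^2-4|b|^2\big)|\sigma|^2
=|\zeta|^2-\tfrac12\operatorname{Re}\big((2s\zeta-\sigma\bar\zeta)\bar b\big)-4s^2|b|^2 .
$$
The mixed terms cancel by (4.17). With (4.7) we arrive at
$$
\big(|\gamma|^2-|\zeta|^2\big)+12\,r\,\omega^2|b|^2+8\Lambda\,\omega^2|\sigma|^2=0 .
$$
All three terms are nonnegative by (4.18). Hence $b\equiv0$ in $O$. This contradicts $\operatorname{div}\mathbf b=-2\Lambda\omega^2<0$. ∎

### 4.5 Rigidity: proofs of Theorem 2.3 and Corollary 2.4

*Proof of Theorem 2.3. Step 1 – Proof of (a) and (b).* The statements about $m$ follow from Lemma 4.2(a), Proposition 4.4, Lemma 4.3(b) and (4.3). By (4.6), $|\nabla R|\le C(r)|\nabla m|$. Thus $R$, $n$ and $\nabla y$ are locally Lipschitz as well.

In directions orthogonal to $m$, (4.6) gives
$$
R^\top dR=(\lambda^{-1}-1)\,(dm\otimes m-m\otimes dm).\tag{4.20}
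$$

*Step 2 – The layers.* Near a given point choose Cartesian coordinates with $m_3>0$, and set $p_j:=-m_j/m_3$ for $j=1,2$. The bracket of the Lipschitz fields $\partial_j+p_j\partial_3$ is vertical. By (a) it is also orthogonal to $m$, so it vanishes a.e.

Lipschitz vector fields whose bracket vanishes a.e. have commuting flows [17]. These flows give a foliation by graphs $x_3=h(x_1,x_2,t)$ over a disc, with $\partial_jh=p_j(x_1,x_2,h)$. The graphs are uniformly $C^{1,1}$, and the foliation chart is bi-Lipschitz by Gronwall's lemma.

By Fubini's theorem, (4.20) and $s^2=|\sigma|^2$ hold a.e. on almost every layer. The second identity says that $\det\nabla^2h(\cdot,t)=0$. Both properties pass to every layer by weak-$*$ continuity. Approximating by parallel lines, we see that (4.20) also holds above every line in the disc. So $R$ is constant on each segment in a layer on which $m$ is constant.

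*Step 3 – The rulings.* We use the following theorem [14, 16]. If $h\in W^{2,\infty}$ on a disc and $\det\nabla^2h=0$ a.e., then every point has a neighborhood, or lies on a chord, on which $\nabla h$ is constant. Call points of the first kind *flat*.

Let $x$ be a point that is not flat, and let $\ell$ be such a chord through $x$. Near $x$, the gradient takes uncountably many values, while flat points account for only countably many. So there are non-flat points $x_j\to x$ with $\nabla h(x_j)\ne\nabla h(x)$. Their chords do not meet $\ell$, and therefore converge to $\ell$.

It follows that $\ell$ is unique and contains no flat point. Non-flat points form a closed subset of the layer. The ruling can thus be continued from chart to chart as long as it stays in $\Omega$. This proves (c). ∎

*Proof of Corollary 2.4.* Part (a) is Theorem 2.3(b) with $\delta=\infty$.

For (b), let $a$ be the affine map, and suppose that $\max|y-a|>0$. Among the maximizers choose $x\in\Omega$ with $|x|$ largest. By Theorem 2.3(c), $y-a$ is affine on a segment centered at $x$. By convexity, $|y-a|$ is constant on this segment. This contradicts the choice of $x$. ∎

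### 4.6 Classification: proofs of Theorems 2.5 and 2.6

*Proof of Theorem 2.5.* By Proposition 4.4, each system $(S_r)$ with $r>0$ is equivalent to
$$
\omega=0,\qquad s^2=|\sigma|^2,\qquad DQ=0.\tag{4.21}
$$
For $\omega=0$ we have $DQ=e\cdot d(\mathbf b\,\theta)$. Together with (4.3), this shows that (4.21) is condition (iv). Its solutions are locally Lipschitz by Lemma 4.3(b). All the equivalences now follow from Lemma 4.2. ∎

*Proof of Theorem 2.6.* Since the fields are smooth, we may use any smooth frame.

*Step 1 – Proof of (a).* With $e=\nu+i\tau$, system (2.2) says that
$$\alpha=-\psi_u\,du,\qquad\pi=du+\exp(i\psi)\,dv .$$
Its integrability conditions (4.2) reduce to $\psi_{uv}=-\sin\psi$. By (2.1) and (2.2),
$$
X_u=A\,\nu-f_u\psi_u\,\tau,\qquad X_v=B\,m+f\sin\psi\;\tau,\qquad X_t=\tau .
$$
So $X$ is a local diffeomorphism where $AB\ne0$, with $\operatorname{Re}\eta=A\,du$ and $\theta=B\,dv$. Hence
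$$\omega=0,\qquad s=\sigma=\frac1{2A},\qquad Q=\exp(i\psi)\,dv .$$
Finally, $DQ=i\exp(i\psi)(d\psi+\alpha)\wedge dv=0$. Thus (4.21) holds.

*Step 2 – Proof of (b).* Since $|\sigma|=|s|\ne0$, we can choose the frame $e=\nu+i\tau$ so that $\sigma=s$. Then $P=2s\operatorname{Re}\eta$ is real. Write $b=|b|\exp(i\psi)$. The equations $DP=DQ=0$ become
$$
dP=0,\qquad\alpha\wedge P=0,\qquad d(|b|\theta)=0,\qquad(d\psi+\alpha)\wedge\theta=0 .
$$
Locally $P=du$ and $|b|\theta=dv$, with independent functions $u,v$. The other two equations show that $\psi$ is a function of $(u,v)$ and that $\alpha=-\psi_u\,du$. Hence the frame depends only on $(u,v)$ and satisfies (2.2). The second equation in (4.2) gives $\psi_{uv}=-\sin\psi$.

Set $f:=x\cdot m$ and $t:=x\cdot\tau$. From $df=\theta+x\cdot dm$ we see that $f$ is a function of $(u,v)$ with $f_u=x\cdot\nu$. Since $\nu\cdot dx$ is a multiple of $du$,
$$f_{uv}=x\cdot\nu_v=-f\cos\psi .$$
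Expanding $x$ in the frame gives $x=X(u,v,t)$.

*Step 3 – Proof of (c).* If $\operatorname{curl}m\equiv0$, then $m$ is locally the gradient of a signed distance function, and $Q=0$. In this case (4.21) says that the level sets have zero Gauss curvature.

If $m$ is compatible and $s\equiv0$, then $P=0$, so the layers are planar. Conversely, the normal field of a foliation by planes has $\omega=0$, $P=0$ and $DQ=D\pi=0$. ∎

### 4.7 $\Gamma$-convergence: proof of Theorem 2.8

*Step 1 – Compactness.* Write $\nabla n_\varepsilon=G_\varepsilon H_\varepsilon$, where
$$
G_\varepsilon:=\nabla n_\varepsilon(\nabla y_\varepsilon)^{-1}(\det\nabla y_\varepsilon)^{1/2},\qquad H_\varepsilon:=\nabla y_\varepsilon\,(\det\nabla y_\varepsilon)^{-1/2}.
$$
As in [3], the energy bounds $G_\varepsilon$ in $L^2$, $\nabla y_\varepsilon$ in $L^q$ and $H_\varepsilon$ in $L^{q/2}$. Since $q>4$, the sequence $n_\varepsilon$ is bounded in $W^{1,p}$ for some $p>1$. Along a subsequence, $n_\varepsilon\to n$ a.e. and $y_\varepsilon\rightharpoonup y$ in $W^{1,q}$.

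By the weak continuity of minors, $F_\varepsilon:=L(n_\varepsilon)^{-1/2}\nabla y_\varepsilon$ converges weakly to $R:=L(n)^{-1/2}\nabla y$, together with its cofactor and determinant. Moreover, $\operatorname{dist}(F_\varepsilon,\mathrm{SO}(3))\to0$ in $L^3$. Hence $R=\operatorname{cof}R$ and $\det R=1$, so $R\in\mathrm{SO}(3)$ a.e. The $L^2$ norms of $F_\varepsilon$ then converge to that of $R$, and $\nabla y_\varepsilon\to\nabla y$ strongly in $L^2$.

Along a further subsequence, $H_\varepsilon\to\nabla y$ a.e., and hence in $L^2$. Therefore
$$
G_\varepsilon\rightharpoonup\nabla n(\nabla y)^{-1}\quad\text{in }L^2 .\tag{4.22}
$$
In particular $n\in H^1(\Omega;\mathbb S^2)$, which proves (a).

*Step 2 – Lower and upper bound.* For a stress-free state, (4.6) and (4.21) give
$$
|\nabla n(\nabla y)^{-1}|^2=r^{1/3}\big(4s^2/r+|b|^2\big)=r^{-2/3}(\operatorname{div}m)^2+r^{1/3}|\operatorname{curl}m|^2 .
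$$
The lower bound follows from (4.22) and weak lower semicontinuity of the norm. The constant sequence is a recovery sequence. This proves (b).

*Step 3 – Boundary conditions.* If the infimum in (c) stayed bounded along a sequence, (a) would give a stress-free state with $y=Fx$ on $\partial\Omega$. Corollary 2.4(b) would imply $\nabla y\equiv F$, contrary to the assumption on $F$. ∎
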